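\documentclass[11pt,letterpaper,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\let\eps\varepsilon
\newcommand*{\defeq}{:=}
\newcommand*{\Lcal}{\mathcal{L}}
\newcommand*{\vmin}{v_{\min}}
\newcommand*{\rbar}{\bar{r}}
\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator*{\argmax}{argmax}
\allowdisplaybreaks

\title{Computing Stable Prices in Oligopolistic Data Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $m$ sellers who compete by pricing non-rivalrous datasets for $n$ budget-constrained buyers. Chaudhury, Garg, Sharma, and Song showed that this game may have no pure Nash equilibrium (NE). Using a fixed-point theorem, they also showed that some piecewise-linear convex (PLC) prices are stable, within a factor of 2, against deviations to a uniform price. We obtain constant-factor stability in polynomial time and against all deviations. A single linear program yields PLC prices at which no seller can multiply her revenue by more than $1+e+\eps$ using \emph{any} pricing function, convex or not. The same bound holds for every cartel that deviates to PLC prices, and the prices have at most $n+m$ linear pieces in total. The program maximizes a concave potential, which sellers can also approach by decentralized no-regret learning. When each dataset carries a small share of every buyer's value, the factor improves to $e+\eps$. In such markets $(1+\eps)$-approximate NE exist, but finding one is PPAD-hard for a constant $\eps>0$.
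\end{abstract}

\section{Introduction}
\label{sec:intro}

Firms that train predictive models buy much of their data, and they usually have a fixed budget to divide among several vendors. A vendor can sell the same records to any number of customers. Prices therefore cannot be explained by a limited supply, and must instead come from the vendors' competition for the customers' budgets.

This raises a basic question: \emph{are there data prices that no seller has much reason to change, and can they be found efficiently?} We answer both parts affirmatively, up to a small constant factor, in the oligopoly model of Chaudhury, Garg, Sharma, and Song~\cite{CGSS}.

\paragraph{Value of data.}
In this model, a buyer estimates an unknown parameter, and each record is an independent Gaussian signal about it. The precisions of such signals add up. So buyer $i$ gets utility $\sum_j \tau_{i,j}x_j$ from a fraction $x_j$ of each dataset $j$, where $\tau_{i,j}$ measures how informative the dataset is for her. She maximizes this utility subject to a budget $b_i$. Increasing transformations of utility leave her choices unchanged, so our results also cover the variance and entropy objectives discussed in~\cite{CGSS}.

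\paragraph{Pricing game and Nash equilibria.}
Each seller posts a pricing function, the same for all buyers, and wants to maximize her revenue. The simplest choice is a uniform price per record. More generally, she can cut her dataset into \emph{shards} with different unit prices, which amounts to a piecewise-linear convex (PLC) pricing function. It is shown in~\cite{CGSS} that a pure Nash equilibrium (NE) may fail to exist under either kind of pricing, and that computing a PLC best response is NP-hard. On the positive side, they prove that at some PLC profile no seller can more than double her revenue by switching to a uniform price.

This guarantee has two limitations. First, it does not cover deviations within the sellers' own strategy space, and these can be better than uniform prices by an unbounded factor (Example~\ref{ex:gap}). Second, it rests on Brouwer's theorem, and the only evidence that such a profile can be reached is experimental.

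\subsection{Our Contributions}

\begin{enumerate}[leftmargin=*]
\item Our main result is a polynomial-time algorithm that computes a $(1+e+\eps)$-approximate NE in every market (Theorem~\ref{thm:main}). The profile is PLC, while a deviating seller may use any pricing function, including access fees, bulk discounts, and take-it-or-leave-it offers. The guarantee holds however buyers break ties. To our knowledge, no efficient algorithm was known for any constant factor, even against uniform deviations.

\item The computed profile also resists collusion: no set of sellers can multiply its total revenue by more than $1+e+\eps$ by jointly moving to other PLC prices. In particular, the guarantee covers firms that own several datasets. The profile extracts every budget in full and has at most $n+m$ shards overall, so all but at most $n$ sellers charge a uniform price.

\item No central planner is needed. If each seller runs multiplicative weights on a surrogate of her own revenue curve, then after polynomially many rounds the time-averaged prices have the same stability against PLC deviations, up to a small additive error (Theorem~\ref{thm:dynamics}).

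\item A constant-factor loss is unavoidable for efficient algorithms, even where nearly exact equilibria exist. If no dataset accounts for more than a small share of any buyer's value, then a $(1+\eps)$-approximate NE exists and an $(e+\eps)$-approximate NE can be computed in polynomial time (Theorem~\ref{thm:competitive}). However, for some constant $\eps_0>0$, finding a $(1+\eps_0)$-approximate NE in these markets is PPAD-hard (Theorem~\ref{thm:hard}).
\end{enumerate}

Our factor $1+e\approx 3.72$ is larger than the factor 2 that~\cite{CGSS} obtain against uniform deviations, and we leave the best efficiently achievable constant open. Also, our algorithm chooses its own price grid. It does not apply when sellers are confined to arbitrary given lists of prices, which the existence theorem of~\cite{CGSS} allows.

\paragraph{A potential for the pricing game.}
If buyer $i$ gets utility $1/\lambda_i$ from her last dollar, then she is willing to pay $v_{i,j}=\lambda_i\tau_{i,j}$ per unit of dataset $j$. A seller who takes these numbers as given would choose a price $p$ maximizing $p\cdot|\{i: v_{i,j}\ge p\}|$. Making all sellers do so at once is a fixed-point problem. We instead ask the seller to maximize
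\[ p\sum_i \max\big(0,\ \ln(v_{i,j}/p)\big). \]
By the first-order condition, the maximum of this expression equals her revenue at the maximizing price. By evaluating it at $p=q/e$, we see that the maximum is at least $1/e$ times her revenue at any price $q$. Moreover, these expressions are the marginal values of the shard sizes in one concave function of the whole profile: the sum, over all money spent, of the logarithm of the utility per dollar. We maximize this function by linear programming. A separate argument shows that a seller who accounts for her effect on the $\lambda_i$, and may price non-convexly, gains at most her current revenue beyond the price-taking optimum. This gives $1+e$.

\subsection{Related Work}

For a single seller facing budget-constrained buyers, PLC pricing and its computation are studied in~\cite{Monopoly,Nonlinear}. For competing sellers, two recent papers respond to the non-existence of NE in other ways. Chaudhury, Garg, Huang, and Sharma~\cite{RARE} change the solution concept by letting rivals react to a deviation. Kulkarni, Shahkar, and Mehta~\cite{KSM} compute exact equilibria for homogeneous Leontief buyers, and propose price discrimination for linear ones. We keep linear utilities, anonymous prices, and Nash's deviation test. Other models of price competition include~\cite{BNP,BLS}, and Hajiaghayi and Shin~\cite{HS} prove PPAD-completeness for mixed equilibria of Bertrand networks.

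Our program is in the spirit of Shmyrev's convex program for Fisher markets~\cite{Shmyrev,Cole}, which also weights logarithms of values by spending. Kroer and Peters~\cite{KP} give a program of that type for Lindahl equilibria of public goods. These programs describe competitive equilibria, whereas ours controls strategic deviations. The numbers $\lambda_i$ play the role of pacing multipliers~\cite{Pacing}. The factor $e$ is related to Tamuz's bound~\cite{Tamuz} that monopoly revenue is at least the geometric mean of the valuation divided by $e$. Potentials have long been used to compute approximate pure equilibria of congestion games~\cite{CFGS}. Lemma~\ref{lem:single} adapts the incentive argument of Myerson~\cite{Myerson}, and Section~\ref{sec:dynamics} uses the link between regret and saddle points due to Freund and Schapire~\cite{FS}.

\section{Preliminaries}
\label{sec:prelims}

We write $[t]\defeq\{1,\ldots,t\}$ and $a^+\defeq\max(a,0)$. A market has buyers $[n]$, sellers $[m]$, rational budgets $b_i>0$, and rational values $\tau_{i,j}\ge0$. We may assume that each buyer values some dataset and each dataset is valued by some buyer. Let
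\[ B\defeq\sum_i b_i,\qquad T_i\defeq\sum_j\tau_{i,j},\qquad
\vmin\defeq\min_{i,j:\ \tau_{i,j}>0}\frac{b_i\tau_{i,j}}{T_i},\qquad \kappa\defeq\frac{2B}{\vmin}. \]
Then $\kappa\ge2$, and $\log\kappa$ is polynomial in the input size.

A \emph{pricing function} is a lower semicontinuous map $\pi:[0,1]\to[0,\infty]$ with $\pi(0)=0$. Semicontinuity only serves to ensure that optimal bundles exist. Given $\pi_1,\ldots,\pi_m$, buyer $i$ picks $x\in[0,1]^m$ maximizing $\sum_j\tau_{i,j}x_j$ subject to $\sum_j\pi_j(x_j)\le b_i$. As in~\cite{CGSS}, she ignores datasets that she values at zero. We denote her payment to seller $j$ by $r_{i,j}$, and the seller's revenue by $r_j\defeq\sum_ir_{i,j}$.

\begin{definition}
A profile is a \emph{$c$-approximate NE} if no seller $j$ can earn more than $c\,r_j$ by changing to any other pricing function. It is \emph{$c$-collusion-proof} if no set $S$ of sellers can earn more than $c\sum_{j\in S}r_j$ in total by changing to any PLC pricing functions. Both conditions must hold for every choice of optimal bundles, before and after the change.
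\end{definition}

\subsection{Buyer Behavior for PLC Pricing}

A PLC strategy divides a dataset into finitely many shards whose sizes sum to 1. A shard of size $\ell$ and unit price $p$ \emph{costs} $p\ell$, and it can be bought in part. If it belongs to dataset $j$, its \emph{bang-per-buck} for buyer $i$ is $\tau_{i,j}/p$. Each buyer solves a fractional knapsack problem, so she buys shards in non-increasing order of bang-per-buck.

For $\lambda\in\mathbb{R}^n_{>0}$, let $v_{i,j}\defeq\lambda_i\tau_{i,j}$ and
\[ D_j(p)\defeq|\{i:v_{i,j}\ge p\}|,\qquad D_j^>(p)\defeq|\{i:v_{i,j}>p\}|,\qquad
M_j(\lambda)\defeq\max_{p>0}\ pD_j(p). \]
The maximum is attained at one of the positive numbers $v_{i,j}$. If $\tau_{i,j}>0$, a shard of dataset $j$ with unit price $p$ is \emph{$\lambda$-cheap} for buyer $i$ if $p<v_{i,j}$, and \emph{$\lambda$-acceptable} if $p\le v_{i,j}$. Thus acceptable shards are those with bang-per-buck at least $1/\lambda_i$.

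\begin{definition}
The vector $\lambda$ \emph{clears} a PLC profile if, for every buyer $i$, her $\lambda$-cheap shards cost at most $b_i$ in total and her $\lambda$-acceptable shards cost at least $b_i$ in total.
\end{definition}

\begin{observation}
\label{obs:clear}
Suppose $\lambda$ clears a PLC profile. By the greedy rule, every optimal bundle of buyer $i$ costs exactly $b_i$, contains all her cheap shards, and uses only acceptable shards. The acceptable shards of dataset $j$ cost at most $v_{i,j}$. Hence $b_i\le\lambda_iT_i$, and so $v_{i,j}\ge\vmin$ whenever $\tau_{i,j}>0$.
\end{observation}

\section{Revenue from Deviations}
\label{sec:deviations}

In this section, we bound what a deviation can earn in terms of the single-price benchmark $M_j(\lambda)$. The bound is not a statement about the best uniform deviation, which can be far from optimal.

\begin{example}
\label{ex:gap}
Let seller 2 charge the uniform price 1. For each $g\in[t]$, there are $2^{t-g}$ buyers with budget $2^{g-t}/t$ and values $(2^{g-t+1},1)$. With $t$ shards of size $1/t$ and unit prices $2^{1-t},\ldots,2^0$, seller 1 collects every budget, for a revenue of 1. A uniform price $q$ attracts only groups with $q2^{t-g}\le2$, and group $g$ pays at most $\min(q2^{t-g},1/t)$. So it earns $O(\log t/t)$.
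\end{example}

\begin{lemma}
\label{lem:single}
Fix a seller $j$, PLC strategies of the other sellers, and $\lambda\in\mathbb{R}^n_{>0}$. Let $c_1,\ldots,c_n\ge0$ satisfy:
\begin{enumerate}[label=(\roman*),noitemsep]
\item the other sellers' shards that are $\lambda$-acceptable for buyer $i$ cost at least $b_i-c_i$ in total;
\item $v_{i,j}<v_{i',j}$ implies $c_i\le c_{i'}$.
\end{enumerate}
Then every pricing function earns seller $j$ at most $\sum_ic_i+M_j(\lambda)$.
\end{lemma}
\begin{proof}
Let seller $j$ post $\pi$, and let buyer $i$ buy the fraction $x_i$ and pay $P_i\defeq\pi(x_i)$. Write $v_i$ for $v_{i,j}$. Call $i$ \emph{heavy} if $P_i>c_i$. It suffices to show that $P_i-c_i$ sums to at most $M_j(\lambda)$ over the heavy buyers.

A heavy buyer has $v_i>0$ and spends at most $b_i-P_i$ elsewhere. By (i), she leaves unbought acceptable shards of total cost at least $P_i-c_i$. If $\pi(x)<P_i$, she could buy $x$ instead of $x_i$ and spend a further $\min(P_i-\pi(x),P_i-c_i)$ on those shards, gaining at least $1/\lambda_i$ per dollar. Her bundle is optimal, so
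\begin{equation}
\label{eq:ic}
v_i(x_i-x)\ge P_i-\max(\pi(x),c_i)\qquad\text{whenever }\pi(x)<P_i.
\end{equation}

By (ii), we can number the heavy buyers $1,2,\ldots$ so that both $v_i$ and $c_i$ are non-decreasing. Let $h_1=1<h_2<\cdots$ be the heavy buyers who pay strictly more than all earlier ones. Set $x_{h_0}=P_{h_0}=c_{h_0}=0$ and
\[ a_t\defeq P_{h_t}-\max(P_{h_{t-1}},c_{h_t})>0. \]
Inequality~\eqref{eq:ic} gives $a_t/v_{h_t}\le x_{h_t}-x_{h_{t-1}}$, so $\sum_ta_t/v_{h_t}\le1$. Also,
\[ P_{h_t}-c_{h_t}=a_t+(P_{h_{t-1}}-c_{h_t})^+\le a_t+(P_{h_{t-1}}-c_{h_{t-1}}), \]
so $P_{h_t}-c_{h_t}\le a_1+\cdots+a_t$. For a heavy buyer $i$, take the largest $t$ with $h_t\le i$. Then $P_i\le P_{h_t}$ and $c_i\ge c_{h_t}$, so $P_i-c_i\le a_1+\cdots+a_t$ as well. At most $D_j(v_{h_t})$ heavy buyers have index at least $h_t$. Therefore
\[ \sum_{i\text{ heavy}}(P_i-c_i)\le\sum_ta_tD_j(v_{h_t})\le M_j(\lambda)\sum_t\frac{a_t}{v_{h_t}}\le M_j(\lambda).\qedhere \]
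\end{proof}

\begin{lemma}
\label{lem:cartel}
Fix a set $S$ of sellers, PLC strategies of the sellers outside $S$, and $\lambda\in\mathbb{R}^n_{>0}$. Suppose that for each buyer $i$, the $\lambda$-acceptable shards of sellers outside $S$ cost at least $b_i-c_i$ in total, where $c_i\ge0$. Then any PLC strategies earn $S$ at most $\sum_ic_i+\sum_{j\in S}M_j(\lambda)$.
\end{lemma}
\begin{proof}
A buyer who pays $S$ more than $c_i$ leaves part of an acceptable shard unbought, so she buys only acceptable shards. From all such buyers together, a shard of dataset $j$ with size $\ell$ and unit price $p$ collects at most $\ell pD_j(p)\le\ell M_j(\lambda)$. The shard sizes of each seller sum to 1.
\end{proof}

\begin{corollary}
\label{cor:reduce}
Suppose $\lambda$ clears a PLC profile and $M_j(\lambda)\le c\,r_j$ for all $j$ and all choices of optimal bundles. Then the profile is a $(1+c)$-approximate NE and is $(1+c)$-collusion-proof.
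\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:single} with $c_i=r_{i,j}$ and Lemma~\ref{lem:cartel} with $c_i=\sum_{j\in S}r_{i,j}$. The cost conditions follow from Observation~\ref{obs:clear}. For (ii), if $v_{i,j}<v_{i',j}$, then every shard of dataset $j$ that is acceptable for $i$ is cheap for $i'$, so $r_{i,j}\le r_{i',j}$.
\end{proof}

\section{Approximate NE in Polynomial Time}
\label{sec:lp}

We can now state our main result.

\begin{theorem}[efficient stability against all deviations]
\label{thm:main}
Given a market and $\eps\in(0,1)$, one can compute, in time polynomial in the input size and $1/\eps$, a PLC profile that
\begin{enumerate}[label=(\alph*),noitemsep]
\item is a $(1+e+\eps)$-approximate NE and is $(1+e+\eps)$-collusion-proof;
\item makes every buyer spend her whole budget;
\item has at most $n+m$ shards in total.
\end{enumerate}
\end{theorem}

The proof has two steps. We first write a linear program whose dual solution clears its primal solution. We then show that its optimality conditions give each seller nearly $M_j(\lambda)/e$, so that Corollary~\ref{cor:reduce} applies.

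\paragraph{Price grid.}
Let $s\defeq\lceil50/\eps\rceil$ and $\theta\defeq1+1/s$. Then
\begin{equation}
\label{eq:theta}
\theta^s<e,\qquad\theta^4\le1+\eps,\qquad\theta^{s+4}\le\min(e+\eps,\,3).
\end{equation}
Let $p_1<\cdots<p_K$ be the consecutive integer powers of $\theta$ from the largest one that is at most $\vmin/3$ to the smallest one that exceeds $3B$. Thus $K=O(s\log\kappa)$. Seller $j$ will have a shard of size $\ell_{j,k}$ at unit price $p_k$.

To keep all coefficients rational, we replace $\log_\theta$ by the function $\psi:\mathbb{R}_{>0}\to\mathbb{R}$ that equals $k$ at $\theta^k$ for every integer $k$ and is linear in between. It is an increasing bijection, and $\psi(\theta t)=\psi(t)+1$. For $\tau_{i,j}>0$, let
\[ w_{i,j,k}\defeq\psi(\tau_{i,j}/p_k). \]
These are rationals of polynomial bit length, computable in polynomial time. All expressions involving $w_{i,j,k}$ or $z_{i,j,k}$ below range over pairs with $\tau_{i,j}>0$.

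\paragraph{The linear program.}
Let $\phi\in\{0,\,1/(2sK)\}$ be a lower bound on shard sizes. Theorem~\ref{thm:main} uses $\phi=0$, and the other value is needed in Section~\ref{sec:competitive}. Let $\Omega$ be the set of profiles $\ell$ with $\ell_{j,k}\ge\phi$ and $\sum_k\ell_{j,k}=1$ for all $j$. Each seller can freely place a mass $1-K\phi\ge1/\theta$. With $z_{i,j,k}$ standing for the money that buyer $i$ spends on shard $(j,k)$, our program is
\begin{equation}
\label{eq:lp}
\begin{aligned}
\max_{\ell\in\Omega,\ z}\quad&\sum_{i,j,k}w_{i,j,k}\,z_{i,j,k}\\
\text{subject to}\quad&\sum_{j,k}z_{i,j,k}=b_i&&\text{for all }i,\\
&0\le z_{i,j,k}\le p_k\ell_{j,k}&&\text{for all }i,j,k.
\end{aligned}
\end{equation}
It is bounded. It is also feasible, since placing the free mass at $p_K$ creates a shard that costs more than $B$.

\paragraph{Optimality conditions.}
To a vector $y\in\mathbb{R}^n$ we associate $\lambda_i\defeq1/\psi^{-1}(y_i)$. For every integer $t$,
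\begin{equation}
\label{eq:dict}
w_{i,j,k}-y_i\ge t\iff v_{i,j}\ge\theta^tp_k,
\end{equation}
and the same holds with strict inequalities. Define
\begin{align*}
G_j(k,y)&\defeq p_k\sum_i(w_{i,j,k}-y_i)^+,&
H_j(k,y)&\defeq p_k\sum_i\min\big(1,(w_{i,j,k}-y_i)^+\big),\\
\rho_j(y)&\defeq\max_kG_j(k,y),&
\Lcal(\ell,y)&\defeq\sum_ib_iy_i+\sum_{j,k}\ell_{j,k}G_j(k,y).
\end{align*}
We omit $y$ when it is clear. Since $w_{i,j,k+1}=w_{i,j,k}-1$ and $a^+-(a-1)^+=\min(1,a^+)$, we have
\begin{equation}
\label{eq:key}
H_j(k)=G_j(k)-G_j(k+1)/\theta\quad\text{for }k<K.
\end{equation}
By~\eqref{eq:dict}, we also have $H_j(k)\le p_kD_j^>(p_k)$ for all $k$.

For every feasible $(\ell,z)$ and every $y$,
\begin{equation}
\label{eq:slack}
\Lcal(\ell,y)-\sum_{i,j,k}w_{i,j,k}z_{i,j,k}
=\sum_{i,j,k}\Big[(w_{i,j,k}-y_i)^+(p_k\ell_{j,k}-z_{i,j,k})+(y_i-w_{i,j,k})^+z_{i,j,k}\Big]\ge0.
\end{equation}
Let $y$ be optimal dual multipliers of the budget constraints. By strong duality, the value of~\eqref{eq:lp} equals $\max_{\ell'\in\Omega}\Lcal(\ell',y)$. So a feasible $(\ell,z)$ is optimal if and only if
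\begin{enumerate}[label=(C\arabic*),noitemsep]
\item $z_{i,j,k}=p_k\ell_{j,k}$ when $w_{i,j,k}>y_i$, and $z_{i,j,k}=0$ when $w_{i,j,k}<y_i$;
\item $\ell_{j,k}>\phi$ only if $G_j(k)=\rho_j$.
\end{enumerate}

\begin{lemma}
\label{lem:lp}
Let $(\ell,z)$ and $y$ be optimal. Then $\lambda$ clears $\ell$. For every seller $j$ and every choice of optimal bundles,
\[ M_j(\lambda)\le\theta^{s+2}\,\frac{\rho_j}{s+1}\le\theta^{s+3}\,r_j. \]
Moreover, $v_{i,j}<p_K$ for all $i$ and $j$.
\end{lemma}
\begin{proof}
By (C1) and~\eqref{eq:dict}, the spending vector $z$ pays for all cheap shards and uses only acceptable ones. It sums to $b_i$ for buyer $i$, so $\lambda$ clears $\ell$. By Observation~\ref{obs:clear}, however buyers break ties,
\begin{equation}
\label{eq:rev}
B\ge r_j\ge\sum_k\ell_{j,k}\,p_kD_j^>(p_k).
\end{equation}
The same observation shows that some $v_{i,j}$ is at least $\vmin>p_1$, so $\rho_j>0$.

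Consider an index $k$ with $G_j(k)=\rho_j$. If $k<K$, then~\eqref{eq:key} gives
\[ p_kD_j^>(p_k)\ge H_j(k)\ge\rho_j(1-1/\theta)=\frac{\rho_j}{s+1}. \]
If $k=K$, then $\rho_j>0$ forces $D_j^>(p_K)\ge1$, so $p_KD_j^>(p_K)\ge p_K$. By (C2), such indices carry mass at least $1/\theta$. Hence~\eqref{eq:rev} gives $\theta r_j\ge\min(\rho_j/(s+1),\,p_K)$. Since $p_K>\theta B\ge\theta r_j$, we get
\[ \frac{\rho_j}{s+1}\le\theta r_j\le\theta B. \]

Next, let $q$ attain $M_j(\lambda)$. Then $q\ge\vmin$, so $q\theta^{-s}\ge p_1$. Let $k$ be the largest index with $p_k\le q\theta^{-s}$. By~\eqref{eq:dict}, each of the $D_j(q)\ge1$ buyers with $v_{i,j}\ge q$ has $w_{i,j,k}-y_i\ge s$. Thus
\[ \rho_j\ge G_j(k)\ge s\,p_kD_j(q). \]
In particular, $p_k\le\rho_j/s\le\theta^2B<p_K$. So $k<K$, and the choice of $k$ gives $p_k>q\theta^{-s-1}$. Therefore $M_j(\lambda)=qD_j(q)\le\theta^{s+1}\rho_j/s=\theta^{s+2}\rho_j/(s+1)$.

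Finally, $v_{i,j}\le M_j(\lambda)\le\theta^{s+3}B\le3B<p_K$.
\end{proof}

By Lemma~\ref{lem:lp}, Corollary~\ref{cor:reduce}, Observation~\ref{obs:clear}, and~\eqref{eq:theta}, \emph{every} optimal solution of~\eqref{eq:lp} satisfies parts (a) and (b) of Theorem~\ref{thm:main}. The program has polynomial size, so one can be found in polynomial time.

\subsection{Sparsity of the Equilibrium}

Part (c) follows from the next lemma, which completes the proof of Theorem~\ref{thm:main}.

\begin{lemma}
For $\phi=0$, one can compute in polynomial time an optimal solution of~\eqref{eq:lp} in which at most $n+m$ of the sizes $\ell_{j,k}$ are positive.
\end{lemma}
\begin{proof}
Take an optimal $(\ell,z)$, and let $\xi_{i,j,k}\defeq z_{i,j,k}/(p_k\ell_{j,k})$ wherever $\ell_{j,k}>0$. Consider non-negative vectors $\ell'$, supported within the support of $\ell$, that satisfy
\[ \sum_k\ell'_{j,k}=1\quad\text{for all }j,\qquad\sum_{j,k}\xi_{i,j,k}\,p_k\ell'_{j,k}=b_i\quad\text{for all }i. \]
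This system has $n+m$ equations and is satisfied by $\ell$. So we can compute a basic feasible solution $\ell'$, which has at most $n+m$ positive entries. With $z'_{i,j,k}\defeq\xi_{i,j,k}\,p_k\ell'_{j,k}$ on the support of $\ell$ and zero elsewhere, the pair $(\ell',z')$ is feasible and satisfies (C1) and (C2) for the same $y$.
\end{proof}

\section{Convergence of Decentralized Dynamics}
\label{sec:dynamics}

We now show that sellers can approach these prices on their own. Let $\phi=0$ and $y_i^-\defeq\min_{j,k}w_{i,j,k}-1$. For a profile $\ell\in\Omega$, define buyer $i$'s \emph{marginal level} $y_i(\ell)$ as follows. If she exhausts her budget, it is the smallest $w_{i,j,k}$ among the shards on which she spends money. Otherwise it is $y_i^-$.

\paragraph{Dynamics.}
In round $t$, the sellers post a profile $\ell^t$ and the buyers respond optimally. Each seller $j$ then updates her shard sizes by multiplicative weights, with gain $G_j(k,y(\ell^t))$ for price $p_k$. This gain depends only on her own potential customers' values for her dataset and on their marginal levels. It is the discrete form of the surrogate from Section~\ref{sec:intro}, and is not her actual revenue.

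\begin{theorem}
\label{thm:dynamics}
Let $\eps,\eta\in(0,1)$. After $T=\mathrm{poly}(n,m,\log\kappa,1/\eps,1/\eta)$ rounds, the average $\bar\ell\defeq\frac1T\sum_t\ell^t$ has the following property. For every choice of optimal bundles, no set $S$ of sellers can earn more than
\[ (1+e+\eps)\sum_{j\in S}r_j(\bar\ell)+\eta B \]
by deviating to PLC strategies.
\end{theorem}

\paragraph{The potential.}
For $\ell\in\Omega$, let $z$ be the buyers' optimal spending and let $z_{i,0}$ be buyer $i$'s unspent money. Define
\[ \Phi(\ell)\defeq\sum_{i,j,k}w_{i,j,k}z_{i,j,k}+\sum_iy_i^-z_{i,0}. \]
As in~\eqref{eq:slack}, for $y\ge y^-$ we have $\Lcal(\ell,y)-\Phi(\ell)=E_1+E_2$, where
\begin{align*}
E_1&\defeq\sum_{i,j,k}(w_{i,j,k}-y_i)^+(p_k\ell_{j,k}-z_{i,j,k}),&
E_2&\defeq\sum_{i,j,k}(y_i-w_{i,j,k})^+z_{i,j,k}+\sum_i(y_i-y_i^-)z_{i,0}.
\end{align*}
Both terms are non-negative, and both vanish at $y=y(\ell)$. Hence $\Phi(\ell)=\Lcal(\ell,y(\ell))=\min_{y\ge y^-}\Lcal(\ell,y)$, and $\Phi$ is concave. Let $\Phi^*$ be the value of~\eqref{eq:lp}.

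\begin{lemma}
\label{lem:robust}
If $\Phi(\ell)\ge\Phi^*-\Delta$, then a PLC deviation from $\ell$ earns a set $S$ of sellers at most $(1+\theta^{s+3})\sum_{j\in S}r_j(\ell)+3\Delta$.
\end{lemma}
\begin{proof}
Let $y$ be an optimal dual solution of~\eqref{eq:lp}, with associated vector $\lambda$. By Lemma~\ref{lem:lp}, $y_i>w_{i,j,K}$ whenever $\tau_{i,j}>0$. So $y_i\ge y_i^-+1$ and $G_j(K)=H_j(K)=0$. Together with~\eqref{eq:key}, this shows that for every $k\in[K]$,
\[ H_j(k)\ge G_j(k)-\frac{\rho_j}{\theta}=\frac{\rho_j}{s+1}-\big(\rho_j-G_j(k)\big). \]
Let $E_0\defeq\sum_{j,k}\ell_{j,k}(\rho_j-G_j(k))\ge0$. Since $\Phi^*=\sum_ib_iy_i+\sum_j\rho_j$, we have $E_0+E_1+E_2=\Phi^*-\Phi(\ell)\le\Delta$. Writing $r_S\defeq\sum_{j\in S}r_j(\ell)$, we get
\begin{align*}
r_S&\ge\sum_{j\in S}\sum_{i,k}\min\big(1,(w_{i,j,k}-y_i)^+\big)z_{i,j,k}\\
&\ge\sum_{j\in S}\sum_k\ell_{j,k}H_j(k)-E_1\ \ge\ \sum_{j\in S}\frac{\rho_j}{s+1}-E_0-E_1.
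\end{align*}
By Lemma~\ref{lem:lp}, it follows that $\sum_{j\in S}M_j(\lambda)\le\theta^{s+2}(r_S+E_0+E_1)$.

Let $u_i$ be the money that buyer $i$ leaves unspent or spends on shards with $w_{i,j,k}<y_i-1$. Then $\sum_iu_i\le E_2$. By~\eqref{eq:dict}, the rest of her budget goes to $\theta\lambda$-acceptable shards. So Lemma~\ref{lem:cartel} applies to $\theta\lambda$ with $c_i=u_i+\sum_{j\in S}r_{i,j}$. Since $M_j(\theta\lambda)=\theta M_j(\lambda)$, the deviation earns at most $r_S+E_2+\theta^{s+3}(r_S+E_0+E_1)$. Finally, $\theta^{s+3}\le3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dynamics}]
The ratio of two positive values of one buyer is at most $B/\vmin\le\theta^{K-1}$. Hence $w_{i,j,k}-y_i^-\le2K$. As $p_K\le4B$, all gains lie in $[0,8nKB]$. For gains in $[0,\Gamma]$ and $K$ actions, multiplicative weights has average regret $O(\Gamma\sqrt{\log K/T})$ against every sequence~\cite{FS}. So the sellers' average regrets sum to at most $\Delta=O(mnKB\sqrt{\log K/T})$.

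Let $\ell^*$ be optimal for~\eqref{eq:lp}, and let $y^t\defeq y(\ell^t)$. Using concavity, the regret bound, and~\eqref{eq:slack} in turn,
\[ \Phi(\bar\ell)\ge\frac1T\sum_t\Lcal(\ell^t,y^t)\ge\frac1T\sum_t\Lcal(\ell^*,y^t)-\Delta\ge\Phi^*-\Delta. \]
Choose $T$ so that $3\Delta\le\eta B$, and apply Lemma~\ref{lem:robust}.
\end{proof}

\section{Highly Competitive Markets}
\label{sec:competitive}

Call a market \emph{$\delta$-competitive} if $\tau_{i,j}\le\delta T_i$ for all $i$ and $j$. For example, replacing every seller by $N$ copies yields a $(1/N)$-competitive market. When $\delta$ is small, the additive 1 in our factor disappears.

\begin{theorem}
\label{thm:competitive}
There is an absolute constant $c_0>0$ such that the following holds for every $\eps\in(0,1)$ and every $\delta$-competitive market with $\delta\le c_0\eps^2/\log\kappa$.
\begin{enumerate}[label=(\alph*),noitemsep]
\item A PLC profile that is an $(e+\eps)$-approximate NE can be computed in time polynomial in the input size and $1/\eps$.
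\item A PLC profile that is a $(1+\eps)$-approximate NE exists.
\end{enumerate}
\end{theorem}

The idea is to make every seller offer a tiny shard at every grid price. A buyer who walks away from one seller then has a nearly equally good use for her money. Let $\phi=1/(2sK)$. Since $sK=O(\eps^{-2}\log\kappa)$, we can choose $c_0$ so that $\phi\ge2\delta$.

\begin{lemma}
\label{lem:elastic}
Suppose $\lambda$ clears $\ell\in\Omega$ and all $v_{i,j}$ are less than $p_K$. Then every pricing function earns seller $j$ at most $\theta M_j(\lambda)$ against the other sellers' strategies in $\ell$.
\end{lemma}
\begin{proof}
Fix a buyer $i$. The other sellers' $\lambda$-acceptable shards cost at least $b_i-v_{i,j}$. For each $j'\ne j$ with $\tau_{i,j'}>0$, we have $p_1<v_{i,j'}<p_K$, so seller $j'$ also has a shard with unit price in $(v_{i,j'},\theta v_{i,j'}]$. These further shards cost at least
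\[ \phi\sum_{j'\ne j}v_{i,j'}\ge\phi(1-\delta)\lambda_iT_i\ge\delta\lambda_iT_i\ge v_{i,j}. \]
Thus the other sellers' $\theta\lambda$-acceptable shards cost at least $b_i$. Apply Lemma~\ref{lem:single} to $\theta\lambda$ with all $c_i=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:competitive}]
For (a), solve~\eqref{eq:lp}. By Lemmas~\ref{lem:lp} and~\ref{lem:elastic}, a deviation earns at most $\theta^{s+4}r_j\le(e+\eps)r_j$.

For (b), let $y_i^+\defeq\max_{j,k}w_{i,j,k}$ and $Y\defeq\prod_i[y_i^-,y_i^+]$. Consider the correspondence on $\Omega\times Y$ given by
\[ (\ell,y)\ \mapsto\ \argmax_{\ell'\in\Omega}\sum_{j,k}\ell'_{j,k}H_j(k,y)\ \times\ \argmin_{y'\in Y}\Lcal(\ell,y'). \]
Both objectives are jointly continuous, the first is linear in $\ell'$, and the second is convex in $y'$. So the correspondence has a closed graph and non-empty convex values, and Kakutani's theorem gives a fixed point $(\ell,y)$. Let $H_j^*\defeq\max_kH_j(k,y)$.

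The right derivative of $\Lcal(\ell,\cdot)$ in $y_i$ is $b_i$ minus the cost of buyer $i$'s cheap shards. It is non-negative, by optimality if $y_i<y_i^+$, and because no shard is cheap if $y_i=y_i^+$. So every buyer buys all her cheap shards, and
\[ B\ge r_j\ge\sum_k\ell_{j,k}H_j(k)\ge H_j^*/\theta. \]
If $y_i=y_i^-$, then $H_j(K)\ge p_K>\theta B$ for any dataset $j$ that $i$ values, a contradiction. Hence $y_i>y_i^-$, and the left derivative in $y_i$ is non-positive. This says that buyer $i$'s acceptable shards cost at least $b_i$. So $\lambda$ clears $\ell$.

Let $q\ge\vmin$ attain $M_j(\lambda)$, and let $k$ be the largest index with $p_k\le q/\theta$. By~\eqref{eq:dict}, $p_kD_j(q)\le H_j(k)\le\theta B$. So $k<K$ and $p_k>q/\theta^2$. Thus $M_j(\lambda)\le\theta^2H_j^*\le\theta^3r_j$, which also gives $v_{i,j}<p_K$. By Lemma~\ref{lem:elastic}, a deviation earns at most $\theta^4r_j\le(1+\eps)r_j$.
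\end{proof}

\subsection{Hardness of Nearly Exact NE}

The fixed point in part (b) cannot be replaced by an efficient algorithm unless all of PPAD is tractable.

\begin{theorem}
\label{thm:hard}
There is a constant $\eps_0>0$ for which it is PPAD-hard to find a PLC profile at which no seller can multiply her revenue by more than $1+\eps_0$ by deviating to a uniform price. This holds for every tie-breaking rule, and even for markets that satisfy the hypothesis of Theorem~\ref{thm:competitive} with $\eps=\eps_0$.
\end{theorem}
\begin{proof}[Proof sketch]
We reduce from threshold games. A gate seller chooses between a low price, set by one marginal input buyer, and a high price that only one reference buyer accepts. The low price is better when the input buyer has enough money left. Charging it drains the budgets of many output buyers, each of whom is the input of another gate. Every buyer is drained by many gates but serves as input to only one, so signals travel in one direction. The full proof is in Appendix~\ref{sec:hard}.
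\end{proof}

\appendix

\section{Details on the Hardness of Nearly Exact NE}
\label{sec:hard}

In this appendix, we prove Theorem~\ref{thm:hard}. A \emph{threshold game}~\cite{PP} is a directed graph on a vertex set $V$, without loops. For $x\in[0,1]^V$, let $X_u\defeq\sum_{t\to u}x_t$. The vector $x$ is a \emph{$\gamma$-equilibrium} if, for every $u\in V$,
\[ X_u<\tfrac12-\gamma\ \Longrightarrow\ x_u\ge1-\gamma,\qquad X_u>\tfrac12+\gamma\ \Longrightarrow\ x_u\le\gamma. \]
Deligkas, Fearnley, Hollender, and Melissourgos~\cite{DFHM} show that finding a $\gamma$-equilibrium is PPAD-hard for every $\gamma<1/6$, even when all in-degrees and out-degrees are bounded by an absolute constant. We use $\gamma=1/10$.

\subsection{Construction}

Let $L$ be a sufficiently large integer constant, $\beta\defeq L^{-4}$, and $\eps_0\defeq L^{-9}$. Constants hidden in $O(\cdot)$ and $\Omega(\cdot)$ depend on neither $L$ nor $|V|$. Let $h_u\defeq L\cdot\mathrm{outdeg}(u)+2=O(L)$. We first describe a \emph{base market}. For each $u\in V$ and $a\in[L]$, it contains:
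\begin{itemize}[leftmargin=*]
\item a \emph{signal buyer} $(u,a)$ with budget 1, and a \emph{reference buyer} $(u,a)^*$ with budget $L$;
\item a \emph{gate seller} $g(u,a)$, whose dataset is valued by exactly $h_u$ buyers. Her \emph{input} $(u,a)$ values it at $\beta$. Her \emph{outputs}, the signal buyers $(u',a')$ with $u\to u'$ and $a'\in[L]$, value it at $\beta(1+L^{-2})$. The reference buyer $(u,a)^*$ values it at $h_u\beta(1-L^{-3}/2)$.
\end{itemize}
In addition, each buyer $i$ has a \emph{private seller}, whose dataset she values at $b_i$. All other values are zero, so all values are at most $L$.

The actual market has $N$ copies of each base seller, and budgets $Nb_i$. It is $(1/N)$-competitive, and its parameter $\kappa$ is at most $N|V|$ times a function of $L$. So we can take $N=C|V|$, for a large constant $C=C(L)$, such that $N\eps_0\ge2L$ and the hypothesis of Theorem~\ref{thm:competitive} holds with $\eps=\eps_0$. Below, $j$ ranges over base sellers and $b_i$ denotes base budgets.

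\subsection{Approximate Price Taking}

Fix a PLC profile and optimal bundles such that no uniform deviation multiplies a seller's revenue by more than $1+\eps_0$. Let $\mu_j$ be the distribution of the unit price of a random record of a random copy of $j$. Let $\rbar_{i,j}$ be buyer $i$'s average payment to the copies of $j$, and let
\[ R_j(v)\defeq\int_{[0,v]}p\,d\mu_j(p),\qquad R_j^<(v)\defeq\int_{[0,v)}p\,d\mu_j(p). \]
Let $\lambda_i$ be the least $t\in[0,2]$ with $\sum_jR_j(t\tau_{i,j})\ge b_i-\eps_0$, or 2 if there is no such $t$. Then $\lambda_i>0$.

\begin{lemma}
\label{lem:taking}
For all $i$ and $j$,
\begin{align}
&\sum_{i'}\rbar_{i',j}\ge\frac{M_j(\lambda)}{1+\eps_0},\label{eq:h1}\\
&R_j^<(v_{i,j})\le\rbar_{i,j}\le R_j(v_{i,j})+\eps_0,\label{eq:h2}\\
&\lambda_i=1-\frac1{b_i}\sum_{\text{gates }j'}\rbar_{i,j'}\pm O(\eps_0).\label{eq:h3}
\end{align}
\end{lemma}
\begin{proof}
Let $q\le2L$ attain $M_j(\lambda)$, and let one copy of $j$ deviate to a uniform price $q'\in(0,q)$. A buyer with $v_{i,j}\ge q$ has $q'/\tau_{i,j}<\lambda_i$. So the other shards with bang-per-buck at least $\tau_{i,j}/q'$ cost her less than $N(b_i-\eps_0)$. She has $N\eps_0\ge q'$ left, and buys the deviator's whole dataset. Hence each copy currently earns at least $q'D_j(q)/(1+\eps_0)$. Letting $q'$ tend to $q$ and averaging over the copies proves~\eqref{eq:h1}.

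For buyer $i$'s private seller $j$, inequality~\eqref{eq:h1} reads $\rbar_{i,j}\ge\lambda_ib_i/(1+\eps_0)$. Since $\rbar_{i,j}\le b_i$, we get $\lambda_i<2$. By the definition of $\lambda_i$, her cheap shards therefore cost at most $N(b_i-\eps_0)$, and her acceptable shards cost at least this much. So she buys all cheap shards, and spends at least $N(b_i-\eps_0)$ on acceptable ones. This proves~\eqref{eq:h2} and shows that $\sum_{j'}\rbar_{i,j'}\in[b_i-\eps_0,b_i]$.

Her average payment to the private seller lies between $\lambda_ib_i/(1+\eps_0)$ and $\lambda_ib_i+\eps_0$. Subtracting it from this sum and dividing by $b_i\ge1$ gives~\eqref{eq:h3}.
\end{proof}

\subsection{Behavior of the Gates}

By~\eqref{eq:h2}, $\rbar_{i,j}\le2\tau_{i,j}+\eps_0$. A signal buyer values $O(L)$ gates, each at $O(\beta)$. A reference buyer values one gate at $O(L\beta)$ and has budget $L$. So~\eqref{eq:h3} gives $\lambda_i=1\pm O(L^{-3})$ for signal buyers, and $\lambda_i=1\pm O(L^{-4})$ for reference buyers.

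Fix a gate $j=g(u,a)$ and write $h=h_u$. Let $v_{\mathrm{in}}$ and $v_{\mathrm{ref}}$ be the numbers $v_{i,j}$ of her input and her reference buyer, and let $\bar v\defeq\beta(1+2L^{-2})$. Then
\[ v_{\mathrm{in}}=\beta\lambda_{(u,a)}=\beta\big(1\pm O(L^{-3})\big),\qquad
v_{\mathrm{ref}}=h\beta\big(1-L^{-3}/2\pm O(L^{-4})\big)>\bar v, \]
and every output $i$ has $v_{i,j}\in(v_{\mathrm{in}},\bar v]$. Consequently:
\begin{itemize}[noitemsep]
\item $pD_j(p)=hp$ for $0<p\le v_{\mathrm{in}}$;
\item $pD_j(p)\le(h-1)\bar v\le h\beta(1-\Omega(1/L))$ for $v_{\mathrm{in}}<p\le\bar v$;
\item $pD_j(p)\le v_{\mathrm{ref}}$ for $p>\bar v$, with equality at $p=v_{\mathrm{ref}}$.
\end{itemize}
Thus $M_j(\lambda)=\max(hv_{\mathrm{in}},v_{\mathrm{ref}})=h\beta(1\pm O(L^{-3}))$. Only $h$ buyers pay this gate, so~\eqref{eq:h1} and~\eqref{eq:h2} give
\[ \int pD_j(p)\,d\mu_j(p)=\sum_iR_j(v_{i,j})\ge\frac{M_j(\lambda)}{1+\eps_0}-h\eps_0\ge\big(1-O(L^{-5})\big)M_j(\lambda). \]
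By Markov's inequality, for every $\zeta>0$,
\begin{equation}
\label{eq:markov}
\mu_j\big(\{p:\ pD_j(p)\le(1-\zeta)M_j(\lambda)\}\big)=O(L^{-5}/\zeta).
\end{equation}

Define $x_{u,a}\defeq\mu_j([0,v_{\mathrm{in}}])$ and $x_u\defeq\frac1L\sum_ax_{u,a}$. These numbers can be computed from the profile in polynomial time. The next lemma completes the proof of Theorem~\ref{thm:hard}.

\begin{lemma}
For sufficiently large $L$, the vector $(x_u)_{u\in V}$ is a $(1/10)$-equilibrium of the threshold game.
\end{lemma}
\begin{proof}
By~\eqref{eq:markov} with $\zeta=\Omega(1/L)$, the set $[0,(1-1/L)v_{\mathrm{in}}]\cup(v_{\mathrm{in}},\bar v]$ has $\mu_j$-measure $O(L^{-4})$. So by~\eqref{eq:h2}, each output $i$ of $j=g(u,a)$ has $\rbar_{i,j}=\beta(x_{u,a}\pm O(1/L))$. The input has $\rbar_{i,j}=O(\beta)$.

The signal buyer $(u,a)$ is an output of the gates $g(t,a')$ with $t\to u$ and $a'\in[L]$, and is the input of one gate. Substituting into~\eqref{eq:h3} gives $\lambda_{(u,a)}=1-L^{-3}X_u\pm O(L^{-4})$. Therefore, for the gate $j=g(u,a)$,
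\[ hv_{\mathrm{in}}-v_{\mathrm{ref}}=h\beta\Big(L^{-3}\big(\tfrac12-X_u\big)\pm O(L^{-4})\Big). \]
If $X_u<0.4$, then every price $p>v_{\mathrm{in}}$ has $pD_j(p)\le(1-\Omega(L^{-3}))M_j(\lambda)$, and~\eqref{eq:markov} gives $x_{u,a}\ge1-O(L^{-2})$. If $X_u>0.6$, then the same bound holds for every price $p\le v_{\mathrm{in}}$, and so $x_{u,a}=O(L^{-2})$. Averaging over $a\in[L]$ proves the lemma.
\end{proof}

\end{document}
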